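# High-Temperature Hairs of the Diamond Hierarchical Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Migdal–Kadanoff map on the cylinder that carries the Lee–Yang zeros of the Ising model on the diamond hierarchical lattice. The points attracted to infinite temperature form curves, called hairs. We classify the hairs by their addresses and answer two questions of Bleher, Lyubich and Roeder: no hair contains its endpoint, and no low-temperature tongue is bounded by a hair. Every leaf of the Lee–Yang foliation that has a hair has exactly one critical temperature, and with at most countably many exceptions the leaf is not $C^\infty$ there. Although the hairs have positive area, their endpoints have Hausdorff dimension less than $1.44$.

**Contents.** 1 Introduction · 2 Addresses and Leaves · 3 Tails of Hairs · 4 Separation of Orbits · 5 Classification of Hairs · 6 Loss of Smoothness at Endpoints · 7 Epilogue: Hausdorff Dimension

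## 1 Introduction

By the theorem of Lee and Yang [LY], the zeros of the partition function of an Ising ferromagnet lie on the unit circle of the field variable. As the temperature varies, they move along curves on a cylinder, and phase transitions can be read off from these curves. For the diamond hierarchical lattice, the Migdal–Kadanoff renormalization is exact [BO], so the curves are obtained by pulling back under an explicit rational map $R$ in two variables.

Bleher, Lyubich and Roeder [BLR] proved that these curves converge to an invariant foliation of the cylinder. The bottom of the cylinder (zero temperature) attracts an open dense set. The top (infinite temperature) attracts a set of positive area, which meets the leaves in arcs called *high-temperature hairs*. The hairs are hard to control because $R$ has two points of indeterminacy on the top, near which orbits can be thrown far down the cylinder. The following questions are posed in Appendix G of [BLR] (we use the numbering of the arXiv version).

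- The basin of the bottom contains *stable tongues*: regions between two leaves that reach up to the top. Are they bounded by hairs of positive length (Problem G.2)?
- Does any hair contain its endpoint (Problem G.3(b))?
- What is the Hausdorff dimension of the set of endpoints (Problem G.3(a))?

Hairs are familiar from the iteration of entire functions [DK]. For exponential and cosine maps, many curves of escaping points end at a point which also escapes [SZ, RS]. Moreover, the endpoints have dimension $2$, while the union of the curves without them has dimension $1$ [McM, K, SZ, RS].

Our main result is a classification of the high-temperature hairs (Theorem 5.1), which shows that they behave quite differently. A leaf starting at the angle $\theta$ on the bottom can have a hair only if
$$\limsup_{n\to\infty}\ \operatorname{dist}(4^n\theta,\pi\mathbb Z)\le\pi/4 .$$
Conversely, this condition implies that the leaves at the angles $4^n\theta$ have hairs for all large $n$. On every leaf with a hair, exactly one point belongs to neither basin, and it is the endpoint of the hair. So the answer to Problem G.3(b) is negative. The answer to Problem G.2 is negative as well, for every stable tongue (Theorem 5.3).

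The phase transition also shows in the shape of the individual leaves: a leaf with a hair is not $C^\infty$ at the endpoint unless $\theta/\pi$ is rational (Theorem 6.1). For Problem G.3(a) we do not find the exact value. We prove that it lies between $\log2/\log5$ and $1+\log2/\log5<1.44$ (Theorem 7.1), which rules out the dimension paradox known for entire functions.

Section 2 introduces addresses and gives a formula for the inverse branches of $R$, on which all our estimates rest. The foliation and its cone field are due to [BLR]; we rederive them because we need explicit expansion factors. In Section 3 we construct the upper parts of hairs. In Section 4 we show that two orbits with the same address move apart, so that an address leaves room for only one exceptional point. This type of argument is due to [SZ, RS] in the setting of entire functions. The classification follows in Section 5. Sections 6 and 7 treat smoothness and dimension.

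**Notation.** We work on the cylinder of points $p=(\varphi,t)$ with $\varphi\in\mathbb R/2\pi\mathbb Z$ and $0\le t<1$. The Migdal–Kadanoff map $R(\varphi,t)=(\varphi',t')$ is
$$
\varphi'=2\arg(e^{2i\varphi}+t^2)=4\varphi+2\operatorname{Arg}(1+t^2e^{-2i\varphi}),\qquad
t'=\frac{4t^2\cos^2\varphi}{(1-t^2)^2+4t^2\cos^2\varphi}. \tag{1}
$$
The second expression for $\varphi'$ defines a lift to $\mathbb R\times[0,1)$, which we use freely. The map extends smoothly to the top $t=1$, except at $(\pm\pi/2,1)$. Each of the two lines $\cos\varphi=0$ is collapsed to a point of the bottom.

We write $p_n=(\varphi_n,t_n)=R^n(p)$. The two basins are
$$W_B=\{p: t_n\to0\},\qquad W_T=\{p:t_n\to1\}.$$
Since $t'\le4t^2$, the set $W_B$ contains $\{t<1/4\}$ and is open. Besides $t$, we use the vertical coordinates
$$\psi=\arccos t,\qquad \sigma=t^{-1}-1,\qquad D=t^{-2}-1,\qquad h=-\log D .$$
For an angle $\theta$, put $\theta_n=4^n\theta$ and $d(\theta)=\operatorname{dist}(\theta,\pi\mathbb Z)$. The letter $C$ denotes positive constants which may change from line to line.

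## 2 Addresses and Leaves

*We assign an address to every point and compute how $R$ stretches the cylinder along and across the curves of constant address.*

**Definition 2.1 (Address).** The *address* of $p$ is $\Theta(p)=\lim 4^{-n}\varphi_n$. The set $L_\theta=\Theta^{-1}(\theta)$ is the *leaf* at address $\theta$. If $L_\theta\cap W_T$ is non-empty, it is called a *hair*.

Since $|\varphi'-4\varphi|<\pi$, the limit is uniform. Thus $\Theta$ is continuous, $\Theta\circ R=4\Theta$, and $|\Theta-\varphi|\le\pi/3$. Moreover, $\Theta$ is odd in $\varphi$, it satisfies $\Theta(\varphi+\pi,t)=\Theta(\varphi,t)+\pi$, and it equals $\varphi$ on the lines $\varphi\in\frac\pi2\mathbb Z$.

**Lemma 2.2 (Inverse Branches).** *Let $t>0$ and $|\varphi|<\pi/2$. Put $\omega=\varphi'/2$, $a=\cos\omega$, $b=\sin\omega$ and $\rho=\sqrt{1-t'}$. Then $a+\rho>0$, and*
$$
\frac{e^{i\varphi}}t=\frac{a+\rho+ib}{\sqrt{t'}},\qquad D=\frac{2\rho(a+\rho)}{t'} . \tag{2}
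$$

*Proof.* Put $u=e^{i\varphi}/t$, $w=(u^2+1)/(2\operatorname{Re}u)$ and $s=D/(2\operatorname{Re}u)$. By (1), $w=e^{i\omega}/\sqrt{t'}$. Since $D=u\bar u-1$, we have $w+s=u$. Hence
$$|w|^2=|u|^2-2s\operatorname{Re}u+s^2=1+s^2,$$
so $s=\rho/\sqrt{t'}$. The two formulas now say that $u=w+s$ and $D=2s\operatorname{Re}u$. ∎

Since $R(\varphi+\pi,t)=R(\varphi,t)$ on the cylinder, translation by $\pi$ extends the definition of $a=a(p)$ and $b$ to all points with $t>0$ and $\cos\varphi\ne0$.

A tangent line $\ell$ is *steep* if its slope $m=d\varphi/d\psi$ lies in $[-1,1]$. For $t>0$, let $\xi_\ell$ be the linear form with kernel $\ell$ and $\xi_\ell(\partial_\varphi)=1$.

**Lemma 2.3 (Expansion Factors).** *Let $t>0$ and $\cos\varphi\neq0$.*

1. *In the coordinates $(\varphi,h)$, the Jacobian of $R$ at $p$ is $8/(1+t')$.*
2. *A steep line $\ell'$ at $R(p)$ pulls back to a steep line $\ell$ at $p$. In the hyperbolic metric on the interval $(-1,1)$ of slopes, the pull-back contracts by at least the factor $1/\sqrt2$, and its image has uniformly bounded diameter.*
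3. *Write $\ell'$ as $d\omega=\mu\,d\rho$. Then $|\mu|\le(1+t')^{-1/2}$. We have $R^*\xi_{\ell'}=J\xi_\ell$, and $dh'=\Lambda\,dh$ along $\ell$, where*
$$
J=4-2t'\,\frac{a+b\rho\mu}{a+\rho}>2,\qquad \Lambda=\frac8{(1+t')J}. \tag{3}
$$

*Proof.* We differentiate (2), using $t'=1-\rho^2$:
$$
d\varphi=\frac{(1+a\rho)\,d\omega-b\,d\rho}{1+2a\rho+\rho^2},\qquad
-dh=\frac{(a+2\rho+a\rho^2)\,d\rho-b\rho t'\,d\omega}{\rho t'(a+\rho)} .
$$
We also have
$$
d\varphi'=2\,d\omega,\qquad -dh'=\frac{4\,d\rho}{\rho t'(1+t')} .
$$
The first claim follows from the identity
$$(1+a\rho)(a+2\rho+a\rho^2)-b^2\rho t'=(a+\rho)(1+2a\rho+\rho^2).$$

Next, $d\psi'=2\,d\rho/\sqrt{1+t'}$, so a line of slope $m'$ has $\mu=m'/\sqrt{1+t'}$. Substituting $d\omega=\mu\,d\rho$ gives the formula for $\Lambda$. Since $\xi_\ell\wedge dh=d\varphi\wedge dh$, the factor in $R^*\xi_{\ell'}$ is the Jacobian divided by $\Lambda$, which is $J$. Furthermore,
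$$
J-2=\frac{2\rho(1+a\rho-bt'\mu)}{a+\rho},\qquad
(a\rho-bt'\mu)^2\le\rho^2+\frac{t'^2}{1+t'}=\frac1{1+t'}<1 .
$$
This proves the third claim.

For the second claim, give $\mathbb R^3$ the form $x^2+y^2-z^2$ and put $P=(\cos\varphi,\sin\varphi,\cos\psi)/\sin\psi$. Then
$$\langle P,P\rangle=1,\qquad \langle dP,dP\rangle=\frac{d\varphi^2-d\psi^2}{\sin^2\psi}.$$
Define $P_1$ in the same way from the angles $\omega$ and $\psi_1=\arcsin\rho$. By (2), $P_1+(1,0,0)=\lambda P$ with $\lambda^2=2(a+\rho)/\rho$. Therefore
$$\langle dP_1,dP_1\rangle=d\lambda^2+\lambda^2\langle dP,dP\rangle .$$
So the Möbius map sending $m_1=d\omega/d\psi_1$ to $m$ takes $[-1,1]$ into itself, and it does not expand the hyperbolic metric. Finally, $m_1=m'\sqrt{t'/(1+t')}$, and the square root is at most $1/\sqrt2$. ∎

**Proposition 2.4 (The Foliation of [BLR]).** *For each $t$, the map $\Theta(\cdot,t)$ is an increasing homeomorphism. Each leaf is the graph of a $C^1$ function $\varphi=\gamma_\theta(t)$, and the tangents to the leaves form a continuous field of steep lines. Moreover,*
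$$
|\gamma_\alpha(t)-\gamma_\beta(t)|\le C|\alpha-\beta|^{1/2}\qquad\text{for }|\alpha-\beta|\le1. \tag{4}
$$
*Unless $\cos\theta=0$, the map $R$ sends $L_\theta$ homeomorphically onto an initial arc of $L_{4\theta}$, preserving the order of temperatures.*

*Proof.* On the dense set where $t_n>0$, we apply Lemma 2.3 to the pull-backs of the line $d\varphi=0$ at $p_n$. It shows that $\ker d\varphi_n$ is steep and that
$$
\partial_\varphi\varphi_n=J_0J_1\cdots J_{n-1}\ge2^n, \tag{5}
$$
where $J_j$ is the factor (3) at $p_j$ for a suitable steep line. By continuity, steepness and the inequality hold everywhere. Likewise, by Lemma 2.3(2), the slopes of $\ker d\varphi_n$ converge uniformly to a continuous function.

By (5), $\Theta$ is non-decreasing in $\varphi$, and two points at the same temperature satisfy
$$2^n|\varphi-\tilde\varphi|\le4^n|\Theta-\tilde\Theta|+2\pi/3\qquad\text{for all }n.$$
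This gives strict monotonicity, and a suitable choice of $n$ gives (4). The graphs $\{\varphi_n=4^n\theta\}$ therefore converge to $L_\theta$, locally in the $C^1$ sense. The last claim follows from $\Lambda>0$. ∎

As limits of pull-backs of vertical lines, the $L_\theta$ are the leaves of the central foliation of [BLR].

**Lemma 2.5 (The Sign of $a$).** *We have $a(p)\ge0$ if and only if $d(\Theta(p))\le\pi/4$. Along any sequence of points, $a\to0$ if and only if $d(\Theta)\to\pi/4$.*

*Proof.* By (1), $0\le\varphi'\le4\varphi$ for $\varphi\in[0,\pi/2]$. So $0\le\varphi\le4^{-k}\pi/2$ implies $0\le\varphi_k\le\pi/2$, and hence $0\le\Theta\le4^{-k}\pi/2$. Together with (4) and the symmetries, this shows that $\varphi$ tends to a given multiple of $\pi$ exactly when $\Theta$ does, uniformly in $t$.

Now let $|\varphi|<\pi/2$. Then $d(\Theta)=|\Theta|$ and $|\varphi'|<2\pi$. Thus $a=\cos(\varphi'/2)\ge0$ means $|\varphi'|\le\pi$, which means $|4\Theta|\le\pi$. Similarly, $a\to0$ means $|\varphi'|\to\pi$, which means $|4\Theta|\to\pi$. ∎

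**Definition 2.6 (Admissible Addresses).** An address $\theta$ is *admissible* if $\limsup d(\theta_n)\le\pi/4$. For $\varepsilon\ge0$, put
$$K_\varepsilon=\{\theta: d(\theta_n)\le\pi/4+\varepsilon\text{ for all }n\ge0\}.$$

By Lemma 2.5, we can fix $\varepsilon_0=4^{-j_0}\pi/4$, with an integer $j_0\ge3$, such that
$$
d(\Theta(p))\le\pi/4+2\varepsilon_0\quad\Longrightarrow\quad a(p)\ge-1/500. \tag{6}
$$
We write $K=K_{\varepsilon_0}$. If $\theta$ is admissible, then $\theta_n\in K$ for all large $n$.

**Lemma 2.7 (Hairs have Admissible Addresses).** *If $p\in W_T$, then $\Theta(p)$ is admissible.*

*Proof.* By Lemma 2.2, $a(p_n)>-\sqrt{1-t_{n+1}}$, and this bound tends to $0$. Now apply Lemma 2.5. ∎

## 3 Tails of Hairs

*An orbit with admissible address may come arbitrarily close to the points of indeterminacy. We show that the loss of temperature in such a passage is controlled by the gain in the next step.*

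**Proposition 3.1 (Existence of Tails).** *If $\theta\in K$ is admissible, then every point of $L_\theta$ with $t\ge3/5$ belongs to $W_T$. The convergence to the top is uniform over all such points with $\theta\in K_0$.*

*Proof.* The condition $t\ge3/5$ means $\sigma_0\le2/3$. Put $a=a(p)$ and $\eta_n=\max\{0,-a(p_n)\}$. Then $\eta_n\le1/500$ by (6), and $\eta_n\to0$ by Lemma 2.5. In the proof of Lemma 2.2 we have $s^2=\sigma_1$, so
$$
\sigma_0(\sigma_0+2)=2\sigma_1+2a\sqrt{\sigma_1(1+\sigma_1)},\qquad
\sigma_2=\frac{\sigma_1^2(\sigma_1+2)^2}{4(\sigma_1+1)^2\cos^2\varphi_1}. \tag{7}
$$

*Case 1: $a\ge1/4$.* We claim that $\sigma_1\le0.97\,\sigma_0$. Otherwise, dividing the first equation by $\sigma_0$ would give
$$\tfrac83\ge\sigma_0+2>1.94+\tfrac12\sqrt{0.97\,(1.5+0.97)}>2.7,$$
which is false.

*Case 2: $-\eta_0\le a<1/4$.* The right side of the first equation is at least $2\sigma_1-\eta_0(1+2\sigma_1)$. Hence
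$$\sigma_1\le\frac{\frac83\sigma_0+\eta_0}{2(1-\eta_0)}\le1.35\,\sigma_0+\eta_0<0.91 .$$
Moreover, $|\cos\varphi_1|=1-2a^2\ge7/8$. Since $x(x+2)^2/(x+1)^2$ is increasing for $x>0$, the second equation gives
$$\frac{\sigma_2}{\sigma_1}\le\frac{16}{49}\cdot0.91\cdot\Big(\frac{2.91}{1.91}\Big)^2<0.7 .$$
Thus $\sigma_2\le0.97\,\sigma_0+\eta_0$.

In both cases, after one or two steps the value of $\sigma$ is at most $0.97\,\sigma_0+\eta_0<2/3$, so the argument can be repeated. We obtain times $n_k$ with gaps $1$ or $2$ such that
$$\sigma_{n_{k+1}}\le0.97\,\sigma_{n_k}+\eta_{n_k}.$$
At a skipped time, $\sigma$ is at most $1.35\,\sigma_{n_k}+\eta_{n_k}$. Hence $\sigma_n\to0$. If $\theta\in K_0$, all $\eta_n$ vanish, so the convergence is uniform. ∎

## 4 Separation of Orbits

*Below the tails, the map expands the leaves with addresses in $K$. Hence at most one point of such a leaf can stay at intermediate temperatures forever.*

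**Lemma 4.1 (Expansion along Leaves).** *If $t'\le0.601$ and $a\ge-1/500$, then for every steep line we have $2<J<4.96$ and $1.007<\Lambda<4$.*

*Proof.* Put $\eta=1/500$. Since $\rho>0.63$ and $|\mu|\le1$,
$$-\frac{a+b\rho\mu}{a+\rho}\le\frac{\eta+\rho|\mu|}{\rho-\eta}\le|\mu|+4\eta .$$
By (3),
$$J\le4+\frac{2t'}{\sqrt{1+t'}}+8t'\eta<4+0.95+0.01 .$$
Therefore $\Lambda>8/(1.601\cdot4.96)>1.007$. The bound $\Lambda<4$ follows from $J>2$. ∎

For $0\le\varepsilon\le\varepsilon_0$, define
$$X_\varepsilon=\{p:\Theta(p)\in K_\varepsilon\text{ and }1/4\le t_n\le3/5\text{ for all }n\ge0\},$$
and write $X=X_{\varepsilon_0}$. These sets are compact and forward invariant.

**Proposition 4.2 (One Exceptional Point).** *Every leaf contains at most one point of $X$.*

*Proof.* Consider the arc of a leaf between two points of $X$. As $R$ preserves the order along leaves, all forward images of this arc lie in $\{1/4\le t\le3/5\}$. Their lengths in the coordinate $h$ are therefore bounded. By (6) and Lemma 4.1, these lengths grow by a factor of at least $1.007$ in each step. So the arc is a point. ∎

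## 5 Classification of Hairs

*We determine which leaves have hairs and how the hairs end. Then we show that no hair can bound a region in the basin of the bottom.*

**Theorem 5.1 (Classification of Hairs).** *If $\theta$ is not admissible, then $L_\theta$ has no hair. If $\theta$ is admissible, then exactly one of the following holds:*

1. *$L_\theta\subset W_B$;*
2. *there is a critical temperature $t_\theta\in(0,1)$ such that the points of $L_\theta$ with $t<t_\theta$ lie in $W_B$, those with $t>t_\theta$ lie in $W_T$, and the point with $t=t_\theta$ lies in neither basin.*

*For admissible $\theta\in K$, the second case holds, and the point at the critical temperature belongs to $X$. For a general admissible $\theta$, choose $N$ with $\theta_N\in K$. Then the second case holds if and only if $R^N(L_\theta)$ reaches above the temperature $t_{\theta_N}$.*

*In particular, no hair contains its endpoint.*

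*Proof.* The first statement is Lemma 2.7.

Let $\theta\in K$ be admissible; then so are all $\theta_n$. The set $L_\theta\cap W_B$ is non-empty and open in $L_\theta$. By Proposition 3.1, $L_\theta\cap W_T$ consists of the points of $L_\theta$ with $t_n>3/5$ for some $n$. So it is non-empty and open as well. Since $R$ preserves the order along leaves, the first set is an initial arc and the second is a terminal arc.

By connectedness, some point of $L_\theta$ lies in neither set. Any such point has $1/4\le t_n<3/5$ for all $n$, so it belongs to $X$. By Proposition 4.2, it is unique.

In the general case, $R^N$ either collapses $L_\theta$ to a point of the bottom, or maps it by an increasing homeomorphism onto an arc $L_{\theta_N}\cap\{t<t^*\}$. Both basins are completely invariant. So we get the second case if there is no collapse and $t^*>t_{\theta_N}$, and the first case otherwise. ∎

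**Remark.** It is also asked in [BLR] whether a periodic leaf can contain a neutral periodic point. This cannot happen on a leaf with a hair. Its address lies in $K_0$, its only periodic point with $0<t<1$ is the endpoint, and this point is repelling by Lemma 4.1.

**Lemma 5.2 (Two-Sided Approximation).** *Let $\theta$ be admissible, with $d(\theta_n)<\pi/4+\varepsilon_0$ for all $n$. Then $\theta$ is a limit, from the left and from the right, of admissible addresses in $K$.*

*Proof.* If some $\theta_n$ lies in $\pi\mathbb Z$, the addresses $\theta\pm4^{-k}\pi$ with large $k$ will do. So assume that this does not happen. Then no $\theta_n$ is a multiple of $\pi/4$.

Call $n$ a *passage* if $d(\theta_n)>\pi/4$. At a passage, $d(\theta_{n+1})=4(d(\theta_n)-\pi/4)$, which is small for large $n$ by admissibility. A late passage is therefore followed by a long stretch without passages. So there are arbitrarily large $N$ such that none of $N-j_0,\dots,N$ is a passage.

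For such $N$, let $\theta^-<\theta<\theta^+$ be consecutive multiples of $4^{-N}\pi/4$. For $n\le N$, the interval $(\theta_n^-,\theta_n^+)$ contains $\theta_n$ and no multiple of $4^{n-N}\pi/4$.

- If $n\le N-j_0$, all solutions of $d=\pi/4+\varepsilon_0$ are such multiples, so $d(\theta_n^\pm)\le\pi/4+\varepsilon_0$.
- If $N-j_0\le n\le N$, all solutions of $d=\pi/4$ are such multiples, so $d(\theta_n^\pm)\le\pi/4$.
- If $n>N$, then $d(\theta_n^\pm)=0$.

Thus $\theta^\pm$ are admissible and lie in $K$, and they tend to $\theta$ as $N\to\infty$. ∎

**Theorem 5.3 (Hairs do not Bound Tongues).** *Every point of $W_T$ is accumulated, from the left and from the right, by points of $W_T$ at the same temperature. Consequently, no end of a horizontal arc contained in $W_B$ lies on a hair, and no stable tongue is bounded by a hair.*

*Proof.* Let $p\in W_T$ have address $\theta$. Choose $N$ such that $t_N>3/5$ and $\theta_N$ satisfies the hypothesis of Lemma 5.2. The map $\Theta(\cdot,t)$ is an increasing homeomorphism. So on each side of $p$ there are points $\tilde p$ at the same temperature, arbitrarily close to $p$, for which $4^N\Theta(\tilde p)$ is admissible and lies in $K$.

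When $\tilde p$ is close enough to $p$, the temperature of $R^N(\tilde p)$ exceeds $3/5$. Then $\tilde p\in W_T$ by Proposition 3.1. The remaining claims follow, since a stable tongue meets each horizontal circle in an arc contained in $W_B$. ∎

## 6 Loss of Smoothness at Endpoints

*The leaves are $C^1$ everywhere, and by [BLR] they are $C^\infty$ within $W_B$. We show that the latter property breaks down at the critical temperature.*

**Theorem 6.1 (Singularities of Leaves).** *Let $r=500$. If $L_\theta$ has a hair and $\theta/\pi$ is irrational, then $\gamma_\theta$ is not of class $C^r$ in any neighborhood of $t_\theta$.*

Some exceptions are necessary, because $L_0$ is a straight line.

*Overview.* If the leaf were $C^r$, its forward images would satisfy uniform $C^r$ bounds. On small scales, the distance between two of them would then be almost a polynomial. But neighboring leaves are much closer below the critical temperature than above it, and no polynomial of bounded degree behaves like this.

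In this section we write leaves as graphs over $h$. For $\alpha\in\Theta(X)$, let $c(\alpha)$ be the $h$-coordinate of the point of $X$ on $L_\alpha$. The function $c$ is continuous, because $X$ is compact and $\Theta$ is injective on it.

Let $G_\alpha=(G^\varphi,G^h)$ be the local inverse of $R$ which sends the point of $X$ on $L_{4\alpha}$ to the one on $L_\alpha$. By compactness, these maps are defined on balls of a fixed radius, on which their derivatives of each order are uniformly bounded and Lemma 4.1 applies.

For small $\tau>0$, put $I_\alpha=[c(\alpha)-\tau,c(\alpha)+\tau]$. Then
$$
G_\alpha(\gamma_{4\alpha}(x),x)=\big(\gamma_\alpha(k_\alpha(x)),\,k_\alpha(x)\big) \tag{8}
$$
defines a map $k_\alpha\colon I_{4\alpha}\to I_\alpha$ which sends midpoint to midpoint. It satisfies $1/4\le k_\alpha'\le q:=1/1.007$. Note that $q^r\le1/20$. Evaluating $G_\alpha^*\xi_\ell=\xi_{\ell'}/J$ on $\partial_\varphi$ gives
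$$
\partial_\varphi G^\varphi-(\gamma_\alpha'\circ k_\alpha)\,\partial_\varphi G^h=1/J . \tag{9}
$$

The first lemma is a graph transform estimate of the type used in [HPS].

**Lemma 6.2 (Uniform Derivative Bounds).** *Let $\theta\in\Theta(X)$, and let $\gamma_\theta$ be $C^r$ near $c(\theta)$. If $\tau$ is small enough, then for all large $n$ the function $\gamma_{\theta_n}$ is $C^r$ on $I_{\theta_n}$, and its derivatives of orders $1,\dots,r$ are bounded independently of $n$.*

*Proof.* Write $g_n=\gamma_{\theta_n}$. Smoothness on $I_{\theta_n}$ for large $n$ follows because $R$ is a local diffeomorphism and the maps $k_\alpha$ contract. Put $M_n=\sup_{I_{\theta_n}}|g_n^{(r)}|$.

We differentiate (8) $r$ times, with $\alpha=\theta_n$ and $k=k_\alpha$, and use (9). This gives
$$
g_{n+1}^{(r)}=J\cdot\big((k')^r\,g_n^{(r)}\circ k+S\big).
$$
Here $S$ is a sum of a fixed number of terms. Each term is a bounded coefficient times a possibly empty product of derivatives of $g_n$ and $g_{n+1}$, whose orders $j_i$ satisfy
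$$2\le j_i\le r-1,\qquad \sum_i(j_i-1)\le r-1.$$
The bounds on the coefficients do not depend on $n$ or $\tau$.

Let $\nu$ be the largest oscillation of any $\gamma_\alpha'$ on $I_\alpha$. Since the tangent field is continuous, $\nu\to0$ as $\tau\to0$. Assume $\nu,\tau\le1$, and put $M=\max\{M_n,M_{n+1}\}+\tau^{1-r}$. We apply the Landau–Kolmogorov interpolation inequality to $g'$ minus its value at the midpoint. For $g\in\{g_n,g_{n+1}\}$ and $2\le j\le r-1$, it gives
$$\sup|g^{(j)}|\le C\,\nu^{(r-j)/(r-1)}M^{(j-1)/(r-1)},$$
where $C$ depends only on $r$. Hence $|S|\le C\nu^{1/(r-1)}M+C$.

Since $Jq^r\le1/4$, we can fix $\tau$ so small that
$$M_{n+1}\le\tfrac12\max\{M_n,M_{n+1}\}+C(\tau).$$
Then $M_{n+1}\le\max\{M_n,2C(\tau)\}$, so $M_n$ is bounded. The lower derivatives are bounded by interpolation. ∎

From now on, $\tau$ is fixed.

**Lemma 6.3 (Distance between Leaves).** *Let $A$ be a compact set of addresses with $4A\subset A$ and $d<\pi/4$ on $A$. There is a constant $C$ such that for all $\alpha\in A$ and all $\beta$ with $|\beta-\alpha|\le1/C$,*
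$$|\gamma_\beta-\gamma_\alpha|\le C|\beta-\alpha|\quad\text{on }[c(\alpha)-\tau/2,\ c(\alpha)-\tau/4],$$
$$|\gamma_\beta-\gamma_\alpha|\ge|\beta-\alpha|^{4/5}/C\quad\text{at }c(\alpha)+\tau/2 .$$

*Proof.* Note that $A\subset K_0$. By Theorem 5.1, the arcs of the leaves $L_\alpha$ in the first claim form a compact subset of $W_B$. On a neighborhood of this set, $t_n\to0$ uniformly and superexponentially.

For $t\le1/4$ and any steep line at the image point, (1) gives
$$J=\partial_\varphi\varphi'-\frac{d\varphi'}{dt'}\,\partial_\varphi t'=4+O(t^2).$$
Since always $J>2$, formula (5) shows that $4^{-n}\partial_\varphi\varphi_n\ge1/C$ on the neighborhood. So $\Theta$ increases there at a rate of at least $1/C$. Together with (4), this gives the first claim.

The points of the leaves $L_\alpha$ in the second claim form a compact set $Y\subset W_T$. By compactness, they reach $\{t>3/5\}$ in bounded time. By Proposition 3.1, they converge to the top uniformly. By Lemma 2.5, $a$ has a positive lower bound on the leaves with addresses in $A$, and (2) gives $|\cos\varphi|\ge a/2$. So the orbits of points of $Y$ stay a definite distance away from the points of indeterminacy.

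On the top we have $\partial_\varphi\varphi'=2$ and $dt'=0$. Take the norm $|d\varphi|+B|dt|$ with large $B$. Then $\|DR\|\le3$ in a neighborhood of the part of the top on which these orbits accumulate. So there is a $\delta_*>0$ with the following property. If $p\in Y$ and $\tilde p$ has distance $\delta$ from $p$, then the $n$-th iterates of these points have distance at most $C3^n\delta$, as long as $3^n\delta\le\delta_*$.

Apply this with $p\in L_\alpha$ and $\tilde p\in L_\beta$ at the same temperature, and take the largest such $n$. Since $|\Theta-\varphi|\le\pi/3$, we get $4^n|\beta-\alpha|\le C$. Hence $|\beta-\alpha|\le C\delta^{\log4/\log3}\le C\delta^{5/4}$. ∎

*Proof of Theorem 6.1.* Suppose that $\gamma_\theta$ is $C^r$ near the endpoint. After replacing $\theta$ by an iterate, we may assume that $\theta\in K$ and that the bounds of Lemma 6.2 hold for all $n\ge0$. They also hold for the vertical lines with addresses in $\pi\mathbb Z$.

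*Step 1: close pairs.* We find a set $A$ as in Lemma 6.3, and arbitrarily close distinct addresses $\alpha\in A$ and $\beta$, all of whose iterates satisfy these bounds.

If $\liminf d(\theta_n)=0$, take $A=\pi\mathbb Z$ and $\beta=\theta_n$ for suitable $n$. Otherwise $d(\theta_n)$ cannot accumulate at $\pi/4$. By admissibility, $d<\pi/4$ on the closure $A$ of some tail of the sequence $(\theta_n)$. This tail is infinite modulo $2\pi$, so it contains arbitrarily close pairs.

Fix a small $\kappa>0$. For such a pair, let $N$ be defined by $\kappa/4<4^N|\alpha-\beta|\le\kappa$. We can make $N$ arbitrarily large. All constants below are independent of $\kappa$ and $N$.

*Step 2: pulling back the distance.* Put $\delta_n=|\gamma_{\beta_n}-\gamma_{\alpha_n}|$ for $n\le N$. For small $\kappa$, continuity of $c$ shows that $\delta_n$ satisfies uniform $C^r$ bounds within distance $3\tau/4$ of $c(\alpha_n)$. By (4) and interpolation, we have there
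$$\delta_n+|\delta_n'|\le e_n:=C\kappa^{1/4}2^{(n-N)/2}.$$

Let $|x-c(\alpha_{n+1})|\le\tau/2$. Apply $G_{\alpha_n}$ to the points of $L_{\alpha_{n+1}}$ and $L_{\beta_{n+1}}$ at height $x$. Their images lie on $L_{\alpha_n}$ and $L_{\beta_n}$. Taylor's formula and (9) give
$$\delta_n(k_{\alpha_n}(x))=\delta_{n+1}(x)\,\frac{1+O(e_n)}{J},$$
where $J$ is evaluated along $L_{\alpha_n}$.

The sum of the $e_n$ is small. By the $C^2$ bounds, $\log J$ and $\log k_{\alpha_n}'$ are uniformly Lipschitz in $x$. Since the maps $k_{\alpha_n}$ contract uniformly, the composition $k=k_{\alpha_0}\circ\dots\circ k_{\alpha_{N-1}}$ has bounded distortion. For the same reason, there is a number $\Pi\le5^N$ with
$$
\frac{\delta_N(x)}{C\,\Pi}\le\delta_0(k(x))\le\frac{C\,\delta_N(x)}\Pi\qquad\text{for }|x-c(\alpha_N)|\le\tau/2 . \tag{10}
$$

*Step 3: comparison with a polynomial.* Write $c=c(\alpha_N)$, and put
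$$I=k([c-\tau/2,c+\tau/2]),\qquad I^-=k([c-\tau/2,c-\tau/4]).$$
Then $|I|\le q^N$ and $|I^-|\ge|I|/C$. On $I$, the function $\delta_0$ differs from a polynomial $Q$ of degree less than $r$ by at most $Cq^{rN}\le C\,20^{-N}$. Every such polynomial satisfies $\sup_I|Q|\le C\sup_{I^-}|Q|$. Therefore
$$\sup_I\delta_0\le C\sup_{I^-}\delta_0+C\,20^{-N}.$$
Multiply by $\Pi$, and use (10) and Lemma 6.3 for the pair $\alpha_N,\beta_N$. This gives
$$\kappa^{4/5}\le C\kappa+C\,4^{-N}.$$
Letting first $N\to\infty$ and then $\kappa\to0$, we reach a contradiction. ∎

## 7 Epilogue: Hausdorff Dimension

Let $\mathcal E$ be the set of endpoints of all hairs.

**Theorem 7.1 (Dimension of Addresses and Endpoints).** *The addresses of the leaves with hairs form a set of Hausdorff dimension $1/2$. Moreover,*
$$\frac{\log2}{\log5}\le\dim_H\mathcal E\le1+\frac{\log2}{\log5}.$$

*Proof.* Let $0<\varepsilon\le\varepsilon_0$. We first count preimages under multiplication by $4$ on $\mathbb R/2\pi\mathbb Z$. Call an address *special* if it is within $8\varepsilon$ of $\pi$. A non-special address has exactly two preimages with $d\le\pi/4+2\varepsilon$, and a special one has four.

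The image of a special address is close to $0$. So special addresses on an orbit are at least $\ell$ steps apart, where $\ell=\ell(\varepsilon)\to\infty$ as $\varepsilon\to0$. Hence, for given $\theta^*$,
$$
\#\{\theta:\theta_n=\theta^*\text{ and }d(\theta_j)\le\pi/4+2\varepsilon\text{ for }0\le j<n\}\le2^{\,n+n/\ell+1}. \tag{11}
$$

Letting $\theta^*$ run through a finite $\varepsilon$-dense set, we can cover $K_\varepsilon$ by $C2^{n+n/\ell}$ intervals of length $2\varepsilon4^{-n}$. So $\dim_HK_\varepsilon\le(1+1/\ell)/2$. Every admissible address eventually enters $K_\varepsilon$, so the admissible addresses have dimension at most $1/2$.

On the other hand, every address in $K_0$ has a hair. The set $\{d\le\pi/4\}$ consists of four arcs of length $\pi/4$, and multiplication by $4$ maps each of them over two of these arcs. Therefore $\dim_HK_0=\log2/\log4=1/2$. This proves the first claim.

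Now let $\xi$ be the form associated with the tangent lines of the leaves. Near $X$ we have
$$R^*\xi=J\xi,\qquad R^*dh=\Lambda\,dh+(\partial_\varphi h')\,\xi,$$
with $J<4.96$, $\Lambda<4$ and $\partial_\varphi h'$ bounded. Take the continuous norm $B|\xi|+|dh|$ with large $B$. In the corresponding metric, $R$ is locally $5$-Lipschitz near $X$.

Let $V_n$ be the $\delta5^{-n}$-neighborhood of $X_\varepsilon$. For small $\delta>0$, we have $R^j(V_n)\subset V_0$ for all $j\le n$, and on $V_0$ we have $t\le3/5+\varepsilon$ and $d(\Theta)\le\pi/4+2\varepsilon$.

The map $R^n$ is injective on each leaf that meets $V_n$. So its multiplicity on $V_n$ is bounded by (11). By Lemma 2.3, its Jacobian there is at least $(8/(1.6+\varepsilon))^n$. Consequently,
$$\operatorname{area}(V_n)\le C\left(\frac{2^{1+1/\ell}(1.6+\varepsilon)}8\right)^n .$$
A maximal $\delta5^{-n}$-separated subset of $X_\varepsilon$ therefore has at most $C\,\lambda_\varepsilon^n$ points, where
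$$\lambda_\varepsilon=25\cdot\frac{2^{1+1/\ell}(1.6+\varepsilon)}8 .$$
So $\dim_HX_\varepsilon\le\log\lambda_\varepsilon/\log5$.

By Theorem 5.1, every endpoint is sent into $X_\varepsilon$ by an iterate of $R$ which is a local diffeomorphism at that point. Hence $\dim_H\mathcal E\le\dim_HX_\varepsilon$. As $\varepsilon\to0$ we have $\lambda_\varepsilon\to10$, which gives the upper bound.

Finally, $X_0\subset\mathcal E$ and $\Theta(X_0)=K_0$. Suppose that the addresses of two points of $X_0$ differ by at least $4^{-n}$. After at most $n$ steps they differ by at least $\pi/4$, so the images of the points are a definite distance apart. The original points are thus at least $5^{-n}/C$ apart. So $\Theta$ is Hölder continuous on $X_0$ with exponent $\log4/\log5$, and
$$\dim_HX_0\ge\frac{\log4}{\log5}\,\dim_HK_0=\frac{\log2}{\log5}.\qquad∎$$

By [BLR], the hairs have positive area and density one at the top. Yet the leaves which carry them start from a set of dimension $1/2$ on the bottom, and they pass from one phase to the other through a set of dimension less than $1.44$. The exact value of this dimension remains open.
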